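\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\C}{{\cal C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\Box$\par\medskip}

\title{Projective planes and the Tur\'an density of expanded cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The expanded clique $\C^{(2k)}_r$ is the $2k$-uniform hypergraph whose edges are the pairwise unions of $r$ disjoint $k$-sets. Sidorenko proved that its Tur\'an density is at most $1-\frac1{r-1}$, with equality when $r-1$ is a power of two. For all other $r$, Keevash and Sudakov lowered the bound for $\C^{(4)}_r$ by $10^{-33}r^{-70}$, and they asked how the density behaves for general $r$. We prove that for almost all $r$
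$$\pi\big(\C^{(4)}_r\big)\le 1-\frac1{r-1}-\frac{2-o(1)}{r^{3/2}}.$$
The exponent and the constant are both best possible: the bound is attained by the non-collinear quadruples in a blown-up projective plane with $r-1$ lines. For every $k\ge2$ we also show that $\pi(\C^{(2k)}_r)=1-(1+o(1))/r$, and that Sidorenko's bound is exact only when $r-1$ is a power of two.

The main step is a dichotomy for nearly optimal hypergraphs. Either they obey an inequality of Fisher type, or they carry an operation which, up to a bounded quotient, is addition in a vector space over $GF(2)$.
\end{abstract}

\section{Introduction}

For an $\ell$-uniform hypergraph $\cal F$, let $ex(n,{\cal F})$ be the largest number of edges in an $\cal F$-free $\ell$-uniform hypergraph on $n$ vertices, and let $\pi({\cal F})=\lim_{n\to\infty}ex(n,{\cal F})/\binom n\ell$ be its {\em Tur\'an density}. Tur\'an's theorem says that $\pi(K_r)=1-\frac1{r-1}$. For $\ell\ge3$ the density is known in few cases; see the survey \cite{Ke}.

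A natural hypergraph version of $K_r$ is the {\em expanded clique} $\C^{(2k)}_r$. Its edges are the sets $P_i\cup P_j$, $i\ne j$, where $P_1,\dots,P_r$ are disjoint $k$-sets. Frankl \cite{Fr} proved that $\pi(\C^{(2k)}_3)=1/2$, and Keevash and Sudakov \cite{KS} found the exact Tur\'an number of $\C^{(2k)}_3$ for large $n$. The case $r=3$ has since been extended in several directions \cite{CHLZZ,HLZZZ,Sa}.

Write $s=r-1$. Sidorenko \cite{Si} applied Tur\'an's theorem to a graph on the $k$-sets and obtained $\pi(\C^{(2k)}_{s+1})\le1-1/s$. For $s=2^p$ he matched this bound by labelling the vertices with elements of $GF(2)^p$ and taking as edges the $2k$-sets with non-zero sum. Keevash and Sudakov \cite{KS} showed that for $k=2$ the algebra cannot be avoided: if $s$ is not a power of two, then
$$\pi\big(\C^{(4)}_r\big)\le1-\frac1s-10^{-33}r^{-70}.$$
They singled out the behaviour of the density for general $r$ as the most interesting question left by their work. We know of no later improvement of their bound. Our main result gives the right size of the gap.

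\begin{theo}\label{main}
For every $\delta>0$ the following holds for all sufficiently large $s$. If $|s-m|\ge\delta s$ for every $m$ of the form $2^p$ or $3\cdot2^p$, then
$$\pi\big(\C^{(4)}_{s+1}\big)\le1-\frac1s-\frac{2-\delta}{s^{3/2}}.$$
If we assume only that $|s-2^p|\ge\delta s$ for every $p$, then the same holds with $\sqrt2$ in place of $2$.
\end{theo}

The hypothesis excludes a set of integers of upper density $O(\delta)$, so the bound with $2-o(1)$ holds for almost all $s$. The matching construction comes from finite geometry.

\begin{theo}\label{geometry}
Fix $k\ge2$. If $q$ is a prime power and $s=q^k+\dots+q+1$, then
$$\pi\big(\C^{(2k)}_{s+1}\big)\ge1-\frac s{q^{2k}}=1-\frac1s-\frac{2+O(1/q)}{s^{1+1/k}}.$$
Consequently $\pi(\C^{(2k)}_r)=1-(1+o(1))/r$ as $r\to\infty$ through all integers.
\end{theo}

\begin{coro}\label{sharp}
There is a set of primes of relative density one such that, for $q$ in this set and $r=q^2+q+2$,
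$$\pi\big(\C^{(4)}_r\big)=1-\frac1{r-1}-\frac{2+o(1)}{r^{3/2}}.$$
\end{coro}

Thus two unrelated structures govern the problem. Binary vector spaces are optimal when they exist, and for typical $s$ no hypergraph has an asymptotically smaller gap than a projective plane with $s$ lines would have. We also settle the case of equality in Sidorenko's bound for all uniformities. For $k=2$ this is the result of \cite{KS} quoted above.

\begin{theo}\label{equality}
Let $k,s\ge2$. Then $\pi(\C^{(2k)}_{s+1})=1-1/s$ if and only if $s$ is a power of two.
\end{theo}

The proof of Theorem \ref{main} starts from an idea in \cite{KS}. A nearly optimal hypergraph gives an $s$-colouring of the pairs of vertices such that, in a typical non-edge, opposite pairs have equal colours. In \cite{KS} the error is so small that the vertex set splits into $s$ parts on which the colouring is essentially exact. No such partition exists at our scale, as the plane shows. Instead we prove that either almost all colours are concentrated on about $s^{-1/2}$ of the vertices, like lines, or almost none are. In the first case a second moment argument, related to Fisher's inequality, finds a few pairs lying in very many non-edges, and these account for the term $2s^{-3/2}$.

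In the second case the colours of two sides of a triangle determine the third, and we obtain an operation on colours. At first it is only known to be associative on a positive proportion of triples. An almost associative operation is close to a group by a theorem of Levi, but a positive proportion is not enough in general (see Gowers and Long \cite{GL} and Green \cite{Gr}). We use the underlying hypergraph to show that the operation is almost associative modulo an equivalence relation with classes of size at most four.

The next section gives the construction. Section 3 sets up the colouring. Section 4 proves the dichotomy and treats the first case, and Section 5 treats the second. Section 6 deals with higher uniformities, and we end with some open problems.

\section{A construction from projective spaces}

Blow-ups of projective geometries have been used for other Tur\'an problems, for instance in \cite{EIL,PWW}. Here the hyperplanes serve as pigeonholes.

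\medskip
\begin{proof}[Proof of Theorem \ref{geometry}]
The space $PG(k,q)$ has $s$ hyperplanes. Distribute $n$ vertices evenly over its points, and let a $2k$-set be an edge unless its points lie in a common hyperplane. Every $k$-set lies in some hyperplane. So among any $s+1$ disjoint $k$-sets, two lie in the same hyperplane, and their union is not an edge. A hyperplane contains less than a $1/q$ fraction of the points, so the non-edges have density at most $sq^{-2k}+o(1)$ as $n\to\infty$. Also $sq^{-2k}=s^{-1}(1+2/q+O(q^{-2}))$.

The last assertion follows from this and Sidorenko's bound, since $\pi(\C^{(2k)}_r)$ is non-decreasing in $r$ and the ratio of consecutive primes tends to $1$.
\end{proof}

By the prime number theorem, the primes $q$ for which $s=q^2+q+1$ violates the hypothesis of Theorem \ref{main} have relative upper density $O(\delta)$. Letting $\delta$ tend to $0$ slowly, we obtain Corollary \ref{sharp} from Theorems \ref{main} and \ref{geometry}.

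\section{Colouring the pairs}

Let $H$ be a $\C^{(4)}_{s+1}$-free $4$-uniform hypergraph on a set $V$ of $n$ vertices. Put $M(a,b,c,d)=0$ if $a,b,c,d$ are distinct and form an edge, and $M(a,b,c,d)=1$ otherwise. Define $\eps$ by
$$\E M=1-\frac{24e(H)}{n^4}=\frac{1+\eps}s.$$
We will prove the following statement.

\begin{theo}\label{structure}
Suppose that $s\to\infty$ along some sequence, and that $H=H_s$ satisfies $\eps\sqrt s\to\kappa<2$. Then there is a positive integer $L\le1+\kappa^2$ such that, along a subsequence, $s=(1+o(1))L2^p$ for some integers $p=p(s)$.
\end{theo}

This implies Theorem \ref{main}. Indeed, if the first bound failed for infinitely many $s$, then extremal hypergraphs with $n$ large in terms of $s$ would give a sequence with $\kappa<2$. Then $L\le4$, contrary to the hypothesis on $s$. For the second bound we would have $\kappa<\sqrt2$ and $L\le2$.

From here to the end of Section 5 we work under the hypothesis of Theorem \ref{structure}, passing to subsequences when needed. Vertices and colours are sampled uniformly and independently unless we say otherwise, and $\mu$ is the uniform measure on $V$ or $V^2$. A {\em pair} is an element of $V^2$. We write {\em whp} for `with probability $1-o(1)$'. A random object is {\em almost uniform} if its law is within $o(1)$ of uniform in total variation. We often use the fact that if an event holds whp, then whp its conditional probability given any random variable is $1-o(1)$.

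Let $\Gamma$ be the graph on $V^2$ in which $ab$ and $cd$ are adjacent when $M(a,b,c,d)=1$. It has a loop at every vertex. Any $s+1$ pairwise non-adjacent pairs would form a $\C^{(4)}_{s+1}$, so $\Gamma$ has independence number at most $s$. Let
$$R(ab)=s\,\E_{c,d}M(a,b,c,d)$$
be the normalised degree of $ab$, so that $\E R=1+\eps$. Order $V^2$ at random and keep the pairs that precede all their other neighbours. This shows that, for any weight $w\ge0$, some independent set has weight at least $s\,\E[w/R]$ (the Caro--Wei bound \cite{Ca,We}). Taking $w=1$ gives $\E[1/R]\le1$, so $\E[(R-1)^2/R]\le\eps$. Thus $\eps\ge0$, $R\to1$ in probability, and
\begin{equation}\label{tail}
\E[R;\,R>\Lambda]\le\frac{\eps}{(1-1/\Lambda)^2}\le4\eps\qquad\text{for all }\Lambda\ge2.
\end{equation}
Call a pair {\em light} if $R\le2$, and {\em heavy} otherwise. The heavy pairs have measure at most $2\eps$.

\begin{lemma}\label{colour}
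There are disjoint cliques $F_1,\dots,F_s$ of $\Gamma$, possibly empty, each closed under reversing pairs and of measure $u_i\le2/s$, such that $\sum u_i\ge1-8\eps$.
\end{lemma}

\begin{proof}
Choose an independent set $S=\{x_1,\dots,x_m\}$ maximising $\sum(4-R(x_i))$. The maximum is at least $s(4\E[1/R]-1)\ge s(3-4\eps)$. Since $m\le s$, we get $\sum R(x_i)\le s(1+4\eps)$. So a random pair has on average at most $1+4\eps$ neighbours in $S$. By maximality every light pair has at least one. Hence the pairs with two or more have measure at most $6\eps$.

Let $F_i$ consist of the light pairs whose only neighbour in $S$ is $x_i$. These sets cover measure at least $1-8\eps$. If two members of $F_i$ were non-adjacent, then replacing $x_i$ by them would increase the weight of $S$. So $F_i$ is a clique, and $u_i\le2/s$ because its members are light.
\end{proof}

Write $\chi(ab)=i$ if $ab\in F_i$, and call $i\in[s]$ the {\em colour} of $ab$. An equation between colours includes the assertion that they are defined. Let $K(ab,cd)$ be the indicator of $\chi(ab)=\chi(cd)$. Then $K\le M$ and $\E K=\sum u_i^2\ge(1-8\eps)^2/s$, so
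\begin{equation}\label{close}
s\,\E(M-K)\le17\eps,\qquad\E_i(su_i-1)^2\le17\eps.
\end{equation}

A {\em random non-edge} is a uniformly random quadruple $(a,b,c,d)$ with $M=1$. Its law is invariant under permutations. By (\ref{close}), up to $O(\eps)$ in total variation it can be sampled as follows: choose a colour $i$ with probability proportional to $u_i^2$, then choose $ab$ and $cd$ independently from $F_i$. We call this the {\em colour model}. In it the colour $i$ is almost uniform, and so is the pair $ab$.

Call $(a,b,c,d)$ a {\em parallelogram} if $\chi(ab)=\chi(cd)$, $\chi(ac)=\chi(bd)$ and $\chi(ad)=\chi(bc)$. By (\ref{close}) and the symmetry of $M$, we have the following principle.
\begin{itemize}
\item[(P)] A measure on $V^4$ with density at most $CsM$ gives mass $O(C\eps)$ to the quadruples that are not parallelograms.
\end{itemize}

Let $N_i(a)=\{b:ab\in F_i\}$ and $y_i(a)=\sqrt s\,\mu(N_i(a))$. Then $\sum_iy_i(a)\le\sqrt s$, and
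\begin{equation}\label{rho}
\sum_iy_i(a)y_i(a')=s\,\P_{b,b'}\big(\chi(ab)=\chi(a'b')\big)\le R(aa').
\end{equation}
Finally, let $\nu$ be the measure on sextuples $(a,b,c,a',b',c')$ whose density is $s^2$ when
$$aa'\text{ is light},\qquad\chi(ab)=\chi(a'b'),\qquad\chi(ac)=\chi(a'c'),$$
and zero otherwise. By (\ref{rho}), its marginals on $(a,a',b,b')$ and on $(a,a',c,c')$ have density at most $2sM$. So whatever holds whp for a random non-edge holds for both these quadruples, outside a set of $\nu$-mass $o(1)$.

\section{Wide and narrow colours}

Define the {\em width} of a coloured pair by $Y(a,b)=y_{\chi(ab)}(a)$. It is about $1$ in the projective plane, and about $s^{-1/2}$ in Sidorenko's construction.

Sample $(a,b,c,d)$ from the colour model, with $i=\chi(ab)$. Given $i,b,d$, the vertices $a$ and $c$ are independent and uniform in $N_i(b)$ and $N_i(d)$. Since $\chi(ac)=\chi(bd)$ whp, we see that
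\begin{equation}\label{mono}
\text{whp all but a $o(1)$ fraction of $N_i(b)\times N_i(d)$ has colour $\chi(ac)$.}
\end{equation}
Whp this colour has measure $(1+o(1))/s$, so $y_i(b)y_i(d)\le1+o(1)$. The two factors are independent and identically distributed given $i$. Therefore a random pair has $Y\le1+o(1)$ whp.

We may assume that the law of $Y$ converges. Choose $\eta=\eta(s)\ge1/\log s$ tending to $0$ so slowly that whp
$$Y\le1+\eta\qquad\text{and}\qquad Y\notin[\eta^2,\eta).$$
Call $ab$ {\em wide} if $Y(a,b)$ and $Y(b,a)$ are both at least $\eta$, and {\em narrow} if both are less than $\eta^2$.

\subsection{The types of the colours}

\begin{lemma}\label{types}
There is a set $B$ of colours such that whp a random pair is wide if its colour is in $B$, and narrow otherwise. In a random non-edge, whp $\chi(ab)\in B$ if and only if $\chi(ac)\in B$.
\end{lemma}

\begin{proof}
We first show that a random pair is whp wide or narrow. In the colour model, let $A(ab)$ be the event that $y_i(b)\ge\eta$ and $y_i(a)<\eta^2$. By conditional independence, $\P(A(ab))^2\le\P(A(ab)\cap A(cd))$, so it suffices to show that the last probability is $o(1)$.

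Choose $a'\in N_i(b)$ and $c'\in N_i(d)$ at random. Whp $\chi(a'c')=\chi(ac)=\chi(bd)$. On the intersection of this event with $A(ab)\cap A(cd)$, the density of $(a,c,a',c')$ is at most
$$2s\cdot\frac s{\eta^2}\cdot\P_{b,d}\big(\chi(bd)=\chi(ac)\big)\,K(ac,a'c')\le4\eta^{-2}sM.$$
By (P), the event $A(ab)\cap A(cd)$ therefore implies $\chi(aa')=\chi(cc')$, apart from probability $o(1)$. On the other hand, given $i,a,b,a'$, the density of $cc'$ on the event $A(cd)$ is at most
$$u_i^{-1}\cdot\frac{\eta^2}{\sqrt s}\cdot\frac{\sqrt s}\eta=\frac\eta{u_i}.$$
So the probability that $A(cd)$ holds and $\chi(cc')=\chi(aa')$ is at most $2\eta\,\E[1/(su_i)]=O(\eta)$. This proves the first assertion.

Now take a random non-edge. Given $b,c,d$, the vertex $a$ is uniform in $Z=\{x:M(x,b,c,d)=1\}$. This set contains $N_{\chi(cd)}(b)$, which whp is all but a $o(1)$ fraction of it, by (\ref{close}). So whp $Y(b,a)=(1+o(1))\sqrt s\,\mu(Z)$, and by symmetry the same is true of $Y(c,a)$. Hence whp $ab$ and $ac$ have the same type. By symmetry so do $ac$ and $cd$, and therefore so do $ab$ and $cd$. In the colour model these two pairs are independent given their colour. So we can take $B$ to be the set of colours in which most pairs are wide.
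\end{proof}

\begin{lemma}\label{lists}
There are sets of colours ${\cal L}_i$, each of size at most $8\eta^{-4}$, such that in a random non-edge, whp $\chi(ab)\in B$ implies $\chi(ac)\in{\cal L}_{\chi(ab)}$.
\end{lemma}

\begin{proof}
The set $W_i=\{x:y_i(x)\ge\eta\}$ has measure at most $\sqrt s\,u_i/\eta\le2/(\eta\sqrt s)$. Let ${\cal L}_i$ consist of the colours that occupy measure at least $\eta^2/(2s)$ in $W_i\times W_i$. There are at most $8\eta^{-4}$ of them. In the colour model, whp $i\in B$ implies $a,b,c,d\in W_i$. In that case $N_i(b)\times N_i(d)$ has measure at least $\eta^2/s$, and whp most of it lies in $W_i\times W_i$. Now apply (\ref{mono}).
\end{proof}

Put $f_i(a)=\sqrt s\,y_i(a)$ if either $i\in B$ and $y_i(a)\le1+\eta$, or $i\notin B$ and $y_i(a)<\eta^2$. Otherwise put $f_i(a)=0$. Call the pair $(a,b)$ {\em kept} if it is coloured and $f_{\chi(ab)}(a)>0$. A random pair is kept whp. Note that $\E_if_i(a)\le1$ and $\E_af_i(a)\le su_i\le2$. Define
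$$\sigma(a,a')=\E_if_i(a)f_i(a'),\qquad t(i,j)=\E_af_i(a)f_j(a).$$
Then $\sigma\le\min\{R,(1+\eta)\sqrt s\}$ and $\E t^2=\E\sigma^2$. Also, $t$ is the density on $[s]^2$ of $(\chi(ab),\chi(ac))$, restricted to the event that $(a,b)$ and $(a,c)$ are kept. In particular $\E t=1-o(1)$.

Expanding $t^2$ and separating the light pairs $aa'$ from the heavy ones gives, for any $S\subset[s]^2$,
\begin{equation}\label{split}
\E[t^21_S]\le\nu\big((\chi(ab),\chi(ac))\in S\big)+\E\big[1_S(i,j)f_i(a)f_i(a')f_j(a)f_j(a');\ aa'\text{ heavy}\big].
\end{equation}

\begin{lemma}\label{zeroone}
Along a subsequence, $\P(\chi(ab)\in B)$ tends to $0$ or to $1$.
\end{lemma}

\begin{proof}
Take $S=B\times([s]\setminus B)$ in (\ref{split}). The first term is $o(1)$, since by Lemma \ref{types} both $\chi(ab)$ and $\chi(ac)$ have the type of $\chi(aa')$, outside $\nu$-mass $o(1)$. The second term is at most $\eta^2\sqrt s\,\E[R;R>2]=o(1)$, by (\ref{tail}). So $\E[t1_S]=o(1)$. This says that, for random vertices, whp $ab$ and $ac$ have the same type. The same holds for $ac$ and $cd$, and hence for the independent pairs $ab$ and $cd$.
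\end{proof}

\subsection{The wide case}

\begin{prop}\label{wide}
If $\P(\chi(ab)\in B)\to1$, then $\eps\ge(2-o(1))/\sqrt s$.
\end{prop}

\begin{proof}
Let $T=\bigcup_l{\cal L}_l\times{\cal L}_l$, a set of at most $64\eta^{-8}s=o(s^2)$ pairs of colours, and let $S=[s]^2\setminus T$. By (\ref{tail}),
$$\E t^2=\E\sigma^2\le4+(1+\eta)\sqrt s\cdot4\eps=O(1).$$
So Cauchy--Schwarz gives $\E[t1_T]=o(1)$. Thus $\E[t1_S]=1-o(1)$, and $\E[t^21_S]\ge1-o(1)$.

By Lemma \ref{lists}, outside $\nu$-mass $o(1)$ both $\chi(ab)$ and $\chi(ac)$ belong to ${\cal L}_{\chi(aa')}$. So the first term in (\ref{split}) is $o(1)$, and we get $\E[\sigma^2;R>2]\ge1-o(1)$. Call a pair a {\em hub} if $R>s^{1/3}$, and let $m=\E[R;R>s^{1/3}]$. Then
$$1-o(1)\le\E[\sigma^2;R>2]\le4\eps s^{1/3}+(1+\eta)\sqrt s\,m,$$
so $m\ge(1-o(1))/\sqrt s$.

The hubs have measure $\beta\le4\eps s^{-1/3}=O(s^{-5/6})$. By Tur\'an's theorem, the adjacencies of $\Gamma$ between non-hubs contribute at least $(1-\beta)^2/s$ to $\E M$. Those involving a hub contribute at least $2m/s-\beta^2$. Therefore
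$$\eps\ge2m-2\beta-s\beta^2=2m-O(s^{-2/3}),$$
as required.
\end{proof}

\section{The narrow case}

Since $\kappa<2$, Lemma \ref{zeroone} and Proposition \ref{wide} show that a random pair is narrow whp. We may therefore take $B=\emptyset$ in the definition of $f$. With $D=\eta^2\sqrt s$ we then have
\begin{equation}\label{bounded}
f\le D,\qquad\sigma\le D,\qquad t\le2D,\qquad\eps D/\eta=o(1).
\end{equation}

\subsection{An operation on the colours}

\begin{lemma}\label{operation}
Both $\sigma$ and $t$ tend to $1$ in $L^2$. There is a binary operation $*$ on $[s]$ such that, for random vertices $a,b,c$, whp $\chi(bc)=\chi(ab)*\chi(ac)$.
\end{lemma}

\begin{proof}
We have $\E t^2=\E\sigma^2\le\E[R^2;R\le2]+4\eps D=1+o(1)$. Also $\E t=1-o(1)$ and $\E\sigma=\E_i(\E_af_i(a))^2\ge1-o(1)$. This gives the first assertion.

The event that $(a,b)$, $(a,c)$, $(a',b')$, $(a',c')$ are all kept has $\nu$-mass $\E[\sigma^2;R\le2]=1-o(1)$. By (P), outside $\nu$-mass $o(1)$ we have $\chi(bb')=\chi(aa')=\chi(cc')$. On this last event the marginal of $\nu$ on $(b,b',c,c')$ has density at most $s^2(\max u_i)K(bb',cc')\le2sM$. So by (P) again, outside mass $o(1)$ we have $\chi(bc)=\chi(b'c')$.

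Let $t(i,j,l)$ be the part of the density $t(i,j)$ that comes from the event $\chi(bc)=l$. We have shown that $\E_{i,j}\sum_lt(i,j,l)^2\ge1-o(1)$. Let $i*j$ be a value of $l$ maximising $t(i,j,l)$. Then $\E[t(i,j)\,t(i,j,i*j)]\ge1-o(1)$. Since $t(i,j,i*j)\le t(i,j)$ and $t\to1$ in $L^2$, it follows that $\E\,t(i,j,i*j)\ge1-o(1)$.
\end{proof}

In particular $(\chi(ab),\chi(ac))$ is almost uniform. Permuting the vertices of a random triangle, we see that for random colours $i,j$, whp
\begin{equation}\label{steiner}
i*j=j*i,\qquad i*(i*j)=j,
\end{equation}
and that any two of $i,j,i*j$ form an almost uniform pair. We use these facts without further comment.

The next lemma says that certain small sets of colours or vertices are good samples. Below, $\psi$ takes values in the unit ball of a real Hilbert space, and is $0$ at an undefined colour. We write $v\approx v'$ when $\|v-v'\|\to0$ in probability.

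\begin{lemma}\label{sample}
{\rm (i)} Choose a random colour $w$ and a random pair $xx'\in F_w$. If $\psi$ is a function on $[s]$, which may depend on $w$, then $\E_b\psi(\chi(xb))\approx\E_i\psi(i)$.

{\rm (ii)} Choose a random vertex $e$, a random colour $j$ and a random pair $ad\in F_j$. If $\psi$ is a function on $V$, which may depend on $e$ and $j$, then
$$\E_{d'e'\in F_{\chi(de)}}\psi(e')\approx\E_x\psi(x).$$

Both estimates are uniform in $\psi$, so $\psi$ may also depend on further independent random variables.
\end{lemma}

\begin{proof}
Let $\phi(u,v)$ be any kernel on a product of two probability spaces, and let $\xi(u)$ be a unit vector in the direction of $\E_v(\phi(u,v)-1)\psi(v)$. Then
\begin{align*}
\E_u\big\|\E_v(\phi(u,v)-1)\psi(v)\big\|
&\le\Big(\E_v\big\|\E_u(\phi(u,v)-1)\xi(u)\big\|^2\Big)^{1/2}\\
&\le\Big(\E_{u,u'}\big|\E_v\phi(u,v)\phi(u',v)-1\big|+2\E_u\big|\E_v\phi(u,v)-1\big|\Big)^{1/2}.
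\end{align*}
We apply this conditionally on $w$ in (i), and on $(e,j)$ in (ii). We may discard the colours $w$ or $j$ of measure less than $1/(2s)$.

In (i) take $u=x$, $v=i$ and $\phi(x,i)=f_i(x)$. In (ii) take $u=d$ and $v=e'$, and let $\phi(d,e')$ be $f_{\chi(ed)}(e')$ if $(e,d)$ is kept, and $0$ otherwise. In both cases $\phi$ differs by $o(1)$ in mean from the density that defines the left-hand side, and $\E_v\phi\to1$ in mean. It remains to estimate the first term under the square root. By (\ref{rho}), after averaging over $w$ or $j$, the pair $uu'$ has density at most $4R$.

In (i), $\E_v\phi(u,v)\phi(u',v)=\sigma(u,u')$, and
$$\E\big[R\,|\sigma-1|\big]\le2\E|\sigma-1|+4\eps(D+1)=o(1).$$
In (ii), this inner product is $t(\chi(eu),\chi(eu'))$ if $(e,u)$ and $(e,u')$ are both kept, and $0$ otherwise. The heavy pairs $uu'$ contribute $O(\eps(D+1))=o(1)$. The light pairs contribute $O(\E[t\,|t-1|])+o(1)=o(1)$.
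\end{proof}

\subsection{Associativity up to bounded ambiguity}

For a triple of colours $(l,j,j')$ we write
\begin{equation}\label{names}
l'=j'*(j*l),\qquad h=j*j',\qquad h'=l*l'.
\end{equation}
In a binary vector space we would have $h'=h$. A {\em path triple} is a triple $(l,j,j')=(\chi(ab),\chi(bc),\chi(cd))$, where $a,b,c,d$ are random vertices. For a path triple, Lemma \ref{operation} shows that whp
\begin{equation}\label{path}
l'=\chi(ad),\qquad h=h'=\chi(bd),\qquad j'=j*h,\qquad l'=l*h.
\end{equation}
Path triples need not be almost uniform, but they are spread over a positive proportion of $[s]^3$. Let
$$g(l,j,j')=s\,\E_{b,c}1_{F_j}(bc)f_l(b)f_{j'}(c).$$
This is the density of a path triple, restricted to the event that $(b,a)$ and $(c,d)$ are kept. So $\E g=1-o(1)$.

\begin{lemma}\label{second}
We have $\E g^2\le1+\kappa^2+o(1)$. In particular, whatever holds whp for a uniform triple of colours holds whp for a path triple.
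\end{lemma}

\begin{proof}
We have
$$\E g^2=s\,\E\big[K(bc,b'c')\sigma(b,b')\sigma(c,c')\big]\le s\,\E\big[M(b,b',c,c')\sigma(b,b')\sigma(c,c')\big].$$
We split the last expectation into three parts. The measure $sM$ has mass $1+\eps$, and under it $bb'$ and $cc'$ are each almost uniform. So the terms in which both pairs are light contribute $1+o(1)$. The terms in which one pair is heavy and the other has $R\le1/\eta$ contribute at most $2\eta^{-1}\E[R\sigma;R>2]\le8\eps D/\eta=o(1)$. In the remaining terms both pairs have $R>1/\eta$. Here we use $M\le1$, $\sigma\le R$ and (\ref{tail}) to bound the contribution by
$$s\,\E[R;R>1/\eta]^2\le(1+o(1))s\eps^2=\kappa^2+o(1).$$
The second assertion follows by Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{classes}
There is an equivalence relation $\sim$ on $[s]$, with classes $[h]$, that has the following property. For a uniform triple $(l,j,j')$, whp the conditional law of $h'$ given $h$ is within $o(1)$ of the uniform law on $[h]$, and $|[h]|\le(1+o(1))\,\E[g^2\mid h]$.
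\end{lemma}

\begin{proof}
We regard probability distributions on $[s]$ as vectors in the unit ball of $\ell^2([s])$, and write $\delta_i$ for the point mass at $i$. Let $v(j,j')$ be the law of $(j*m)*(j'*m)$ for a random colour $m$, and let $Q_h=\E_iv(i,i*h)$. Substituting $m=j*l$, we see that whp $Q_h$ is within $o(1)$, in total variation, of the conditional law of $h'$ given $h$. The main task is to show that $Q_h\approx Q_{h'}$.

{\bf Step 1.} Choose random vertices $a,a'$. Independently, choose a colour $w$ and pairs $de,d'e'\in F_w$ from the colour model. Put
$$j=\chi(ad),\qquad l=\chi(ad'),\qquad j'=\chi(a'e),\qquad m=\chi(dd').$$
Whp $\chi(ee')=m$. By the symmetry of a random non-edge, up to $o(1)$ in total variation the pairs $dd'$ and $ee'$ are independent random members of $F_m$. The triangles $add'$ and $a'ee'$ are each almost uniform. It follows that $(j,j',m)$ is almost uniform, and that whp $l=j*m$ and $\chi(a'e')=j'*m$. Thus $(l,j,j')$ is almost uniform, and in the notation (\ref{names}) we have whp
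\begin{equation}\label{iid}
l'=\chi(a'e'),\qquad h=\chi(ad)*\chi(a'e),\qquad h'=\chi(ad')*\chi(a'e').
\end{equation}
Given $\omega=(a,a',w)$, the last two right-hand sides are independent and have the same law, which we call $\lambda_\omega$. In particular $(h,h')$ is exchangeable, up to $o(1)$ in total variation.

Let $\psi(x)=\delta_{(j*\chi(ex))*(j'*\chi(ex))}$. Whp $\delta_{h'}=\psi(e')$, so $\lambda_\omega\approx\E_{d'e'\in F_w}\psi(e')$. The function $\psi$ depends only on $e$, $j$ and $a'$, and $(a,d,e,a')$ is almost uniform. So Lemma \ref{sample}(ii) gives $\lambda_\omega\approx\E_x\psi(x)$. Next, $j$ is almost independent of the pair $ea'\in F_{j'}$, so Lemma \ref{sample}(i) gives $\E_x\psi(x)\approx v(j,j')$. Exchanging $de$ with $d'e'$, we conclude that for a uniform triple
\begin{equation}\label{invariant}
v(j,j')\approx v(l,l').
\end{equation}

{\bf Step 2.} By Lemma \ref{second}, (\ref{invariant}) also holds for a path triple. Put $\psi_h(i)=v(i,i*h)$. By (\ref{path}), we have $\psi_h(\chi(bc))\approx\psi_h(\chi(ba))$, where $h=\chi(bd)$. Average over $a$, and apply Lemma \ref{sample}(i) to the pair $bd\in F_h$. This gives $v(j,j')\approx Q_{j*j'}$. The pair $(j,j')$ is almost uniform, so this also holds for two random colours. The same then applies to $(l,l')$ in a uniform triple, and (\ref{invariant}) yields
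\begin{equation}\label{same}
Q_h\approx Q_{h'}.
\end{equation}

{\bf Step 3.} For a path triple, $h$ is almost uniform and whp $h'=h$. So for a uniform triple, whp $\E[g1_{h'=h}\mid h]=1+o(1)$. The variable $\E[g^2\mid h]$ is bounded in probability, by Lemma \ref{second}. Hence Cauchy--Schwarz gives, whp,
\begin{equation}\label{atom}
1/Q_h(h)\le(1+o(1))\,\E[g^2\mid h].
\end{equation}
Since $(h,h')$ is exchangeable up to $o(1)$ and has almost uniform marginals, $Q_h(h')\approx Q_{h'}(h)$. With (\ref{same}) this gives $Q_h(h')\approx Q_h(h)$. So whp all but $o(1)$ of the mass of $Q_h$ lies on colours of mass $Q_h(h)+o(1)$. As $1/Q_h(h)$ is bounded in probability, whp $Q_h$ is within $o(1)$ of the uniform law on
$$C(h)=\{i:Q_h(i)\ge Q_h(h)/2\},$$
and $|C(h)|=1/Q_h(h)+o(1)$. By (\ref{same}), whp $C(h')=C(h)$.

Define $i\sim h$ to mean $C(i)=C(h)$. Then $[h]\subset C(h)$, since $i\in C(i)$ for every $i$. Whp equality holds, because given $h$ the colour $h'$ is nearly uniform on $C(h)$, a set whose size is bounded in probability. The bound on $|[h]|$ is (\ref{atom}).
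\end{proof}

\begin{lemma}\label{congruence}
For random colours $h,\zeta$, whp $i*\zeta\sim h*\zeta$ for all $i\in[h]$. Along a subsequence there is an integer $L\le1+\kappa^2$ such that whp $|[h]|=L$.
\end{lemma}

\begin{proof}
For random colours $\alpha,\beta,\gamma$, put $j=\alpha*\beta$, $j'=\gamma$ and $l=\alpha$. This triple is almost uniform, and whp it has $h=(\alpha*\beta)*\gamma$ and $h'=\alpha*(\beta*\gamma)$. So Lemma \ref{classes} describes the joint law of these two products. In particular, whp
\begin{equation}\label{assoc}
(\alpha*\beta)*\gamma\sim\alpha*(\beta*\gamma).
\end{equation}

Now let $(\beta,\gamma,\zeta)=(\chi(ab),\chi(bc),\chi(cd))$ be a path triple, and let $\alpha$ be an independent random colour. The triple $(\alpha,\beta,\gamma)$ is still almost uniform; define $h,h'$ as above. Whp $(\beta*\gamma)*\zeta=\chi(ad)=\beta*(\gamma*\zeta)$. By Lemma \ref{second}, we may apply (\ref{assoc}) as if $\alpha,\beta,\gamma,\zeta$ were independent. Thus whp
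$$h*\zeta\sim(\alpha*\beta)*(\gamma*\zeta)\sim\alpha*(\beta*(\gamma*\zeta))=\alpha*((\beta*\gamma)*\zeta)\sim h'*\zeta.$$
Let $G(h,i)$ be the set of colours $z$ with $h*z\sim i*z$. Since $h$ and $h'$ do not depend on $d$, we have shown that whp $\P_d(\chi(cd)\in G(h,h'))=1-o(1)$.

Because $\alpha$ is uniform, $h$ is almost independent of $(a,b,c)$. Apply Lemma \ref{sample}(i) at the vertex $c$ to the indicator of $G(h,i)$, where $i$ is a random member of $[h]$. As $|[h]|$ is bounded in probability, whp
$$\P_d\big(\chi(cd)\in G(h,i)\big)=|G(h,i)|/s+o(1)\qquad\text{for all }i\in[h].$$
Hence whp $|G(h,h')|=(1-o(1))s$. Since $h'$ is nearly uniform on $[h]$, the first assertion follows.

Let $h,\zeta$ be random colours. A random member of $[h]$ is a uniform colour, so by (\ref{steiner}), whp $(i*\zeta)*\zeta=i$ for all $i\in[h]$. Thus whp multiplication by $\zeta$ injects $[h]$ into $[h*\zeta]$. By symmetry these classes have the same size whp. But $h$ and $h*\zeta$ are almost independent, so along a subsequence $|[h]|$ whp equals a constant $L$. Lemmas \ref{second} and \ref{classes} give $L\le1+\kappa^2$.
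\end{proof}

\subsection{Proof of Theorem \ref{structure}}

We need the following variant of Levi's theorem (see \cite[Section 1]{GL}), which we prove for completeness.

\begin{lemma}\label{group}
Let $*$ be a binary operation on a finite set $X$. Suppose that for random $x,y,z\in X$, whp $x*y=y*x$, $x*(x*y)=y$ and $(x*y)*z=x*(y*z)$. Then $|X|=(1+o(1))2^p$ for some integer $p$.
\end{lemma}

\begin{proof}
Call $a\in X$ {\em good} if each of the identities
$$a*y=y*a,\qquad a*(a*y)=y,\qquad y*(y*a)=a,\qquad a*(x*y)=(a*x)*y$$
fails for at most a $\delta$ fraction of $y$, or of $(x,y)$. Choose $\delta\to0$ so slowly that all but $\delta|X|$ elements are good. Let $\tau_a(y)=a*y$, and call a composition of at most six maps $\tau_a$ with $a$ good a {\em word}.

A word $\theta$ maps the uniform measure to within $O(\delta)$ of itself. By induction on its length, it satisfies $\theta(x*y)=\theta(x)*y$ for all but a $O(\delta)$ fraction of pairs. Call $x$ a {\em base point} of $\theta$ if $x$ and $\theta(x)$ are good and $\theta(u)=\theta(x)*(x*u)$ for all but $\sqrt\delta\,|X|$ values of $u$. All but $O(\sqrt\delta)|X|$ elements are base points.

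Two words that agree at a common base point agree on all but $2\sqrt\delta\,|X|$ elements. So agreeing on at least half of $X$ is an equivalence relation on words, and it is respected by composition. Every word $\theta$ is equivalent to a word $\tau_{\theta(x)}\tau_x$ of length two. Therefore the classes form a group $G$, generated by the involutions $\tau_a$. For words $\theta,\theta'$ of length two and most pairs $(x,y)$, we have
$$\theta\theta'(x*y)=\theta(y)*\theta'(x)=\theta'(x)*\theta(y)=\theta'\theta(x*y).$$
So $G$ is abelian, and $|G|$ is a power of two.

Distinct good elements $a$ give inequivalent words $\tau_a$, since $y*(a*y)=a$ for most $y$. So $|G|\ge(1-\delta)|X|$. Conversely, choose a word $\theta$ from each class. A pair $(x,\theta(x))$, with $x$ a base point of $\theta$, determines the class. So $|G|\cdot(1-O(\sqrt\delta))|X|\le|X|^2$.
\end{proof}

Let $X$ be the set of $\sim$-classes of size $L$. By Lemma \ref{congruence}, $|X|=(1-o(1))s/L$. Fix a representative of each class. Define the product of two members of $X$ to be the class of the product of their representatives, or an arbitrary member of $X$ if that class is not in $X$. By Lemma \ref{congruence} and commutativity, for random colours $i,j$ we have whp $[i]*[j]=[i*j]$. So (\ref{steiner}) and (\ref{assoc}) show that $X$ satisfies the hypothesis of Lemma \ref{group}. Hence $s=(1+o(1))L2^p$. This proves Theorem \ref{structure}, and with it Theorem \ref{main}. \hfill$\Box$

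\section{Higher uniformities}

Suppose that $k$ is even and $H$ is a $\C^{(2k)}_r$-free hypergraph. Form a $4$-uniform hypergraph on the $(k/2)$-sets, in which four sets form an edge if their union is an edge of $H$. It is $\C^{(4)}_r$-free and has asymptotically the same density as $H$. So $\pi(\C^{(2k)}_r)\le\pi(\C^{(4)}_r)$, and the bounds of Theorem \ref{main} hold for every even $k$. The case of equality can be treated directly for all $k$.

\medskip
\begin{proof}[Proof of Theorem \ref{equality}]
One direction is Sidorenko's construction. For the other, fix $k$ and $s$, suppose that the density is $1-1/s$, and let $H$ be extremal with $n\to\infty$. Define $M$, $R$ and $\eps$ as in Section 3, with $k$-tuples in place of pairs, so that $\eps\to0$. Lemma \ref{colour} and (\ref{close}) hold with the same proofs. Thus $R\to1$ in mean, and there is a partial colouring $\chi$ of the $k$-tuples, with classes of measure $1/s+o(1)$, such that for random tuples $P,P'$, whp $\chi(P)=\chi(P')$ if and only if $M(P,P')=1$.

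Below, $X$ and $X'$ are random $(k-1)$-tuples. Put $d_i(a)=\P_X(\chi(aX)=i)$. For random $a,a'$, whp
$$\sum_id_i(a)d_i(a')=\E_{X,X'}M(aX,a'X')+o(1)=1/s+o(1).$$
The last step uses $k\ge2$, which lets us move $a$ and $a'$ into the same tuple. So the $s^2$ numbers $\E_ad_i(a)d_j(a)$ have sum $1-o(1)$, and their squares have sum $s^{-2}+o(1)$. Each of them is therefore $s^{-2}+o(1)$, and so whp $d_i(a)=1/s+o(1)$ for all $i$.

Let $Q_{ij}=\P_X(\chi(aX)=i,\ \chi(a'X)=j)$. By the symmetry of $M$, whp $\chi(aX)=\chi(a'X')$ implies $\chi(a'X)=\chi(aX')$. Hence whp $\sum_i\sum_{j\ne l}Q_{ij}Q_{li}=o(1)$. All row and column sums of $Q$ are $1/s+o(1)$. So there is a permutation $\tau_{aa'}$ of $[s]$, equal to its inverse, such that whp $\chi(a'X)=\tau_{aa'}(\chi(aX))$. It follows that for three random vertices $a_0,a,a'$, whp $\tau_{aa'}=\tau_{a_0a'}\tau_{a_0a}$.

Fix $a_0$ so that these statements hold whp over $a,a'$, and pass to a subsequence on which the law of $\tau_{a_0a}$ converges. The permutations in the support of the limit square to the identity, and so do their pairwise products. They therefore generate an elementary abelian $2$-group $G$. Changing one vertex at a time, we see that the colours of two random $k$-tuples whp lie in the same orbit of $G$. So $G$ is transitive on $[s]$, and $s$ is a power of two.
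\end{proof}

\section{Concluding remarks}

Our results are asymptotic in $r$. They do not determine $\pi(\C^{(4)}_4)$, the first open case, or any new exact value. It would be interesting to know whether, for $r=q^2+q+2$ with $q$ large and typical, the exact density is attained by a weighted and locally modified projective plane. For values of $r$ far from these, our best lower bound on the density comes from the nearest smaller plane. It is then limited by the gaps between primes, and we do not know whether $r^{-3/2}$ is the right order for almost all $r$.

Some condition excluding powers of two is needed in Theorem \ref{main}, since Sidorenko's construction violates its conclusion when $0\le s-2^p\le\sqrt s$. We expect that $|s-2^p|/\sqrt s\to\infty$ is enough. We also expect that the numbers $3\cdot2^p$ are not true exceptions. They appear only because we have not excluded $L=3$ in Theorem \ref{structure}.

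Finally, for $k\ge3$ we conjecture that the hyperplanes of Theorem \ref{geometry} are optimal to second order. That is, $\pi(\C^{(2k)}_{s+1})\le1-1/s-(2-o(1))s^{-1-1/k}$ should hold for almost all $s$.

\end{document}
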